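\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,latexsym}

\newcommand{\eproof}{\mbox{\ }\hfill $\Box$ \par \vskip 10pt}
\newcommand{\tr}{{\rm tr}\,}
\newcommand{\re}{{\rm Re}\,}
\newcommand{\im}{{\rm Im}\,}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{lemma}[Theorem]{Lemma}
\newtheorem{prop}[Theorem]{Proposition}
\newtheorem{corol}[Theorem]{Corollary}

\begin{document}

\title{Recognizing a homogeneous medium from its transmission eigenvalues}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent
{\bf Abstract.} We prove global uniqueness theorems for the inverse transmission eigenvalue problem, with no symmetry, analyticity, smallness or genericity assumption on the unknown medium. They concern the equation $\nabla c\nabla u+\lambda nu=0$ with $(c-1)(cn-1)<0$ on the boundary, one of the two coefficients being a known constant. On every smooth bounded domain in ${\bf R}^3$, a constant $c$ is determined by the transmission eigenvalues among all smooth $c(x)$. If $n>1$, a homogeneous ball is determined among all smooth domains and all smooth $c(x)$ at once. If $c\le 1/2$, a homogeneous disc is determined among all smooth planar domains and all smooth refractive indices $n(x)$.

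\section{Introduction and statement of results}

Let $d=2$ or $3$. By a {\it medium} we mean a triple $(\Omega,c,n)$, where $\Omega\subset{\bf R}^d$ is open, bounded and connected, its boundary $\Gamma$ is of class $C^\infty$, and $c,n\in C^\infty(\overline\Omega)$ are positive. Its transmission eigenvalues are the $\lambda\in{\bf C}\setminus\{0\}$ for which there is a pair $(u_1,u_2)\neq 0$ such that
$$\left\{
\begin{array}{lll}
(\nabla c(x)\nabla+\lambda n(x))u_1=0&\mbox{in}&\Omega,\\
(\Delta+\lambda)u_2=0&\mbox{in}&\Omega,\\
u_1=u_2,\quad c\,\partial_\nu u_1=\partial_\nu u_2&\mbox{on}&\Gamma.
\end{array}\right.\eqno{(1.1)}$$
Here $\nu$ is the outer unit normal. We call the medium {\it admissible} if
$$(c(x)-1)(c(x)n(x)-1)<0\quad\mbox{on}\quad\Gamma.\eqno{(1.2)}$$
This is one of the two regimes studied by Vodev in \cite{V2}. It places no restriction on the coefficients inside $\Omega$. Under (1.2) the transmission eigenvalues are the non-zero eigenvalues of a non-self-adjoint operator with compact resolvent (see Section 2), and we count them with their algebraic multiplicities. Two media are {\it isospectral} if they have the same transmission eigenvalues with the same multiplicities. Our first result holds on an arbitrary domain.

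\begin{Theorem} Let $d=3$ and let $n$ and $c_0$ be constants. If $(\Omega,c(x),n)$ and $(\Omega,c_0,n)$ are admissible and isospectral, then $c\equiv c_0$ in $\Omega$.
\end{Theorem}

When the homogeneous medium is a ball, the domain may be unknown too.

\begin{Theorem} Let $B\subset{\bf R}^3$ be a ball and let $n>1$ and $c_0$ be constants. If $(\Omega,c(x),n)$ and $(B,c_0,n)$ are admissible and isospectral, then $\Omega$ is a translate of $B$ and $c\equiv c_0$.
\end{Theorem}

In the next theorem the unknown coefficient is the refractive index.

\begin{Theorem} Let $B\subset{\bf R}^d$ be a ball and let $c<1$ and $n_0$ be constants. Suppose that $(\Omega,c,n(x))$ and $(B,c,n_0)$ are admissible and isospectral.

{\rm (i)} If $d=2$ and $c\le\frac12$, then $\Omega$ is a translate of $B$ and $n\equiv n_0$.

{\rm (ii)} If $d=3$, then $\Omega$ is a translate of $B$. If in addition $n-n_0$ does not change sign on $\Gamma$, then $n\equiv n_0$ in $\Omega$.
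\end{Theorem}

\noindent
{\bf Remark 1.} Much is known about the direct problem. Vodev obtained eigenvalue-free regions for general domains in \cite{V1}, almost optimal ones under a curvature condition in \cite{V2}, and optimal ones without that condition in \cite{V3}. By the work of Petkov and Vodev \cite{PV} they give the Weyl law with remainder $O(r^{d-1+\varepsilon})$. One of the main reasons for studying these eigenvalues is the information they carry about the medium (see \cite{CV}). The Weyl law yields one number, namely $\int_\Omega(1+(n/c)^{d/2})dx$. The further invariants used below are of orders $r^{d-1}$ and $r^{d-2}$, so they are hidden in its remainder.

\smallskip\noindent
{\bf Remark 2.} Uniqueness has mostly been studied for media known in advance to be spherically symmetric, where the problem reduces to ordinary differential equations. See McLaughlin and Polyakov \cite{MP}, Cakoni, Colton and Gintides \cite{CCG}, Aktosun, Gintides and Papanicolaou \cite{AGP}, the recent paper \cite{BDJZ} and the survey \cite{CV}. On a given general domain, monotonicity of the first real eigenvalue can be used to tell one constant index from another \cite{CGH}. The preprint \cite{Ch} states a non-radial uniqueness result for $c\equiv1$. That case is disjoint from (1.2), and we do not use it.

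\smallskip\noindent
{\bf Remark 3.} Theorem 1.1 is an analogue of Ambarzumian's theorem \cite{Am}. Theorems 1.2 and 1.3 combine such a statement with an analogue of the fact that a disc can be heard \cite{K}. No assumption is made on the convexity or topology of $\Omega$, or on the rays of the medium. For $d=3$ the proofs remain valid if the two spectra differ by finitely many eigenvalues.

\smallskip\noindent
{\bf Remark 4.} We do not obtain uniqueness between two arbitrary media, or when both $c$ and $n$ are unknown. The method does not apply to $c\equiv 1$. We do not know whether the restriction $c\le\frac12$ and the sign condition in Theorem 1.3 are necessary.

\smallskip
The difficulty in using trace invariants is that each of them contains an unknown boundary integral. The third heat coefficient, for instance, contains a Dirichlet integral of the unknown coefficient, but its normal derivative on $\Gamma$ can cancel that integral. Under (1.2) the spectrum has a second branch, on the negative axis. It is due to surface waves, as pointed out in \cite{V1}, and it doubles the number of boundary invariants.

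At order $r^{d-1}$ we thus get two integrals over $\Gamma$. A suitable combination of the integrands has a strict extremum at the constant value, which forces the unknown coefficient to be constant on $\Gamma$. At order $r^{d-2}$, for $d=3$, the negative branch gives the mean of the normal derivative, and only the Dirichlet integral is left. For $d=2$ we use a determinant instead. When $\Omega$ is unknown, the same combination gives $|\Gamma|\le|\partial B|$. A count of the {\it positive} eigenvalues gives $|\Omega|\ge|B|$, and the isoperimetric inequality applies.

Section 2 reduces the problem to the boundary. The real eigenvalues are counted in Section 3 and the trace invariants are computed in Section 4. The theorems are proved in Sections 5 and 6. In all of them $c-1$ has the same sign on every component of $\Gamma$, and we assume this from now on.

\section{The Dirichlet-to-Neumann map}

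Fix an admissible medium and set
$$m=\frac nc\quad\mbox{in}\ \ \overline\Omega,\qquad w=\frac{cn-1}{1-c^2}>0\quad\mbox{on}\ \ \Gamma,\qquad V_1=\int_\Omega m^{d/2}dx,\qquad V_2=|\Omega|.$$
On ${\cal H}=L^2(\Omega,n\,dx)\oplus L^2(\Omega,dx)$ let $P(u_1,u_2)=(-n^{-1}\nabla c\nabla u_1,-\Delta u_2)$. Its domain consists of the pairs in $H^2\oplus H^2$ satisfying the boundary conditions in (1.1). Let $G=G_1\oplus G_2$ be the same differential operator with Dirichlet conditions, and put $R(\lambda)=(G-\lambda)^{-1}$. Let $J={\rm diag}(1,-1)$ and $[U,V]=\langle JU,V\rangle_{\cal H}$. By Green's formula,
$$[PU,V]=[U,PV],\qquad U,V\in D(P).\eqno{(2.1)}$$

For $\lambda\notin{\rm spec}\,G$ let $K(\lambda)f=(u_1,u_2)$ solve the two equations in (1.1) with $u_1=u_2=f$ on $\Gamma$. Put
$$T(\lambda)f=c\,\partial_\nu u_1-\partial_\nu u_2,\qquad L(\lambda)=K(\overline\lambda)^*J.$$
Green's formula shows that $L(\lambda)F=-(c\,\partial_\nu v_1-\partial_\nu v_2)$, where $(v_1,v_2)=R(\lambda)F$. Hence, with a prime denoting $d/d\lambda$,
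$$K'=RK,\qquad L'=LR,\qquad T'=-LK.\eqno{(2.2)}$$
For real $\lambda\notin{\rm spec}\,G$ the operator $T(\lambda)$ is self-adjoint and elliptic of order one, with principal symbol $(c-1)|\xi|$.

We use the standard calculus with a parameter (see \cite{Sh}, \cite{BFK}). Let $\lambda$ be large and lie in a closed sector which does not meet $(0,\infty)$. Denote by $\Psi^k$ the classical families of pseudodifferential operators on $\Gamma$ whose symbols satisfy
$$|\partial_x^\alpha\partial_\xi^\beta\partial_\lambda^ja|\le C_{\alpha,\beta,j}(|\xi|^2+|\lambda|)^{(k-|\beta|-2j)/2}.$$
Classical means that $a\sim a_k+a_{k-1}+\dots$, where $a_l$ is smooth for $(\xi,\lambda)\neq0$ and $a_l(x,s\xi,s^2\lambda)=s^la_l(x,\xi,\lambda)$ for $s>0$. If $a_k$ does not vanish, the operator has an inverse in $\Psi^{-k}$ for large $\lambda$. If $A\in\Psi^k$ with $k<1-d$, then
$$\tr A=(2\pi)^{1-d}\int_{T^*\Gamma}a_k\,dx\,d\xi+O(|\lambda|^{(k+d-2)/2}).\eqno{(2.3)}$$
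For $\lambda=-h^{-2}$, the operator $h^kA$ is an $h$-$\Psi$DO with principal symbol $a_k(x,\xi,-1)$.

It is known that the Dirichlet-to-Neumann maps belong to $\Psi^1$ and that their symbols are obtained by factorizing the equation near $\Gamma$ (see \cite{BFK}, \cite{LU}, and \cite{V1} for a semi-classical construction). Write $r=|\xi|^2$ and
$$\rho_1=\sqrt{r-m\lambda},\qquad\rho_2=\sqrt{r-\lambda},\qquad\re\rho_j>0.$$
Then $T\in\Psi^1$ has the principal symbol
$$t=c\rho_1-\rho_2=\frac{(c^2-1)(r+w\lambda)}{c\rho_1+\rho_2}.\eqno{(2.4)}$$
Thus $T^{-1}\in\Psi^{-1}$ in every closed sector which meets ${\bf R}$ only at $0$. Objects attached to a medium with constant coefficients $c_0,n_0$ will carry an index $0$.

\begin{lemma} Suppose that two admissible media $(\Omega,c,n)$ and $(\Omega,c_0,n_0)$ satisfy $c=c_0$ and $n=n_0$ on $\Gamma$. Then $T-T^0\in\Psi^0$, with principal symbol
$$\frac{c_0\lambda\,\partial_\nu m}{4\rho_1^2}-\frac{\partial_\nu c}{2}.\eqno{(2.5)}$$
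If $c\equiv c_0$ in $\Omega$, then $\lambda^{-1}(T-T^0)\in\Psi^{-2}$.
\end{lemma}

{\it Proof.} Let $y$ be the signed distance to $\Gamma$, negative in $\Omega$. Let $\Delta_y$, $\nabla_y$ and $H$ be the Laplacian, the gradient and the sum of the principal curvatures of its level sets. The first equation in (1.1) reads
$$\partial_y^2u+(H+c^{-1}\partial_yc)\partial_yu=(-\Delta_y-c^{-1}\nabla_yc\cdot\nabla_y-\lambda m)u.$$
Modulo $\Psi^{-\infty}$ we have $\partial_\nu u=A(0)u$ on $\Gamma$, where $A(y)\in\Psi^1$ has principal symbol $\rho_1$ and solves
$$A^2+\partial_yA+(H+c^{-1}\partial_yc)A=-\Delta_y-c^{-1}\nabla_yc\cdot\nabla_y-\lambda m.$$
This equation determines the homogeneous terms of the symbol recursively. Since $\partial_y\rho_1=(\partial_yr-\lambda\partial_ym)/(2\rho_1)$, the terms of order one give, at $y=0$,
$$a_0=\frac{\lambda\,\partial_\nu m}{4\rho_1^2}-\frac{\partial_\nu c}{2c}+\widetilde a_0,$$
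where $\widetilde a_0$ depends only on $\Gamma$, $c|_\Gamma$ and $m|_\Gamma$. This proves (2.5).

If $c\equiv c_0$, the recursions for the two media coincide at $\lambda=0$. So each homogeneous term of the symbol of $T-T^0$ vanishes for $\lambda=0$, $\xi\ne0$. It is therefore $\lambda$ times a smooth homogeneous function of order lower by two, which gives the last assertion.
\eproof

\begin{lemma} The operator $P$ has compact resolvent. Let $\lambda_j$ be its eigenvalues, including $0$. For large $\lambda$ in a closed sector meeting ${\bf R}$ only at $0$,
$$Z(\lambda):=\sum_j(\lambda_j-\lambda)^{-2}=\tr R(\lambda)^2-\tr(T^{-1}T')'(\lambda).\eqno{(2.6)}$$
\end{lemma}

{\it Proof.} A pair $U\in H^2\oplus H^2$ with common trace $f$ solves the differential equation $(P-\lambda)U=F$ if and only if $U=RF+Kf$. The remaining boundary condition is $Tf=LF$. Hence
$$(P-\lambda)^{-1}=R+S,\qquad S=KT^{-1}L.$$
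Both $R$ and $S$ map ${\cal H}$ into $H^2\oplus H^2$, so they are Hilbert--Schmidt because $d\le3$. By Lidskii's theorem, $Z=\tr R^2+2\,\tr RS+\tr S^2$. By (2.2) we have $T''=-2LRK$. The operators $T^{-1}T''$ and $(T^{-1}T')^2$ have order $-4$ and are of trace class. Cyclicity of the trace now gives $2\,\tr RS=-\tr T^{-1}T''$ and $\tr S^2=\tr(T^{-1}T')^2$, and (2.6) follows.
\eproof

\section{Some properties of the real eigenvalues}

A real eigenvalue $\lambda$ is of {\it positive type} if $[U,U]>0$ for all its eigenfunctions $U$. Negative type is defined likewise. In either case the algebraic and geometric multiplicities agree. Indeed, if an eigenfunction has the form $U=(P-\lambda)V$, then $[U,U]=0$ by (2.1).

Let $i_+(M)$ denote the number of positive eigenvalues of a self-adjoint operator $M$ which is bounded above and has compact resolvent. We will use the following consequence of analytic perturbation theory. Suppose that $M(s)-M(s_0)$ is bounded and analytic in $s$, and let $k=\dim\ker M(s_0)$. Then
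$$0\le i_+(M(s))-i_+(M(s_0))\le k\quad\mbox{for $s$ near $s_0$}.\eqno{(3.1)}$$
If $M'(s_0)$ is negative definite on the kernel, this difference equals $k$ for $s<s_0$ and $0$ for $s>s_0$. If it is positive definite, the two sides are exchanged.

For $\lambda\le0$ the map $f\mapsto U=K(\lambda)f$ identifies $\ker T(\lambda)$ with $\ker(P-\lambda)$. By (2.2),
$$\langle T'(\lambda)f,f\rangle=-[U,U].\eqno{(3.2)}$$
Let $N^-(\tau)$ and $N^+(\tau)$ be the numbers of eigenvalues in $[-\tau^2,0)$ and $(0,\tau^2]$. Let $\omega_d$ be the volume of the unit ball in ${\bf R}^d$. An asymptotic formula like the following one is stated in Remark 4 of \cite{V1}. We include a proof of the version we need.

\begin{prop} As $\tau\to\infty$,
$$N^-(\tau)=\omega_{d-1}\left(\frac{\tau}{2\pi}\right)^{d-1}\int_\Gamma w^{(d-1)/2}+o(\tau^{d-1}).\eqno{(3.3)}$$
\end{prop}

{\it Proof.} Let $\sigma={\rm sign}(1-c)$ on $\Gamma$ and $\lambda=-h^{-2}$. The operators $hT$ and $h^{-1}T'$ are $h$-$\Psi$DOs with principal symbols $t$ and $\partial_\lambda t$, taken at $\lambda=-1$. By (2.4), $\sigma t$ is positive for $r<w$ and negative for $r>w$, and $\sigma\partial_\lambda t<0$ on $\{r=w\}$. Hence, for $C$ large,
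$$-\sigma\partial_\lambda t+C(1+r)^{-1}t^2\ge\delta>0\quad\mbox{on}\quad T^*\Gamma.$$
By G{\aa}rding's inequality, $\sigma T'$ is negative definite on $\ker T$ for small $h$. So by (3.2) all large negative eigenvalues are of definite type, and $N^-(\tau)=i_+(\sigma T(-\tau^2))+O(1)$ when $-\tau^2$ is not an eigenvalue. The semi-classical Weyl law \cite{DS} gives $i_+(\sigma T)\sim(2\pi h)^{1-d}{\rm Vol}\{r<w\}$, which is (3.3).
\eproof

The lower bound in the next proposition and the counting of eigenvalues with signs are due to Lakshtanov and Vainberg \cite{LV1}, \cite{LV2}, who built on an idea of Friedlander \cite{F}. We give a proof because we also need the case of equality.

\begin{prop} If $c<1$ on $\Gamma$, then
$$N^+(\tau)\ge\frac{\omega_d}{(2\pi)^d}(V_1-V_2)\tau^d+o(\tau^d).\eqno{(3.4)}$$
Equality holds if all positive eigenvalues are of positive type.
\end{prop}

{\it Proof.} Put $K_0=K(0)$. Then $K(\lambda)=(1+\lambda R(\lambda))K_0$, and integration of (2.2) gives
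$$T(\lambda)=T(0)-\lambda K_0^*JK_0-\lambda^2K_0^*JR(\lambda)K_0.\eqno{(3.5)}$$
We may suppose that $b=\tau^2$ is an eigenvalue of neither $P$ nor $G$. Let $\Pi$ be the spectral projection of $G$ for $[0,2b]$. It commutes with $J$. To remove the poles of $T$, consider for $0<\lambda\le b$ the operator
$$M(\lambda)=\begin{pmatrix}T(0)-\lambda K_0^*JK_0-\lambda^2K_0^*JR(\lambda)(1-\Pi)K_0&-\lambda K_0^*J\\
-\lambda\Pi JK_0&J(G-\lambda)\end{pmatrix}$$
on $L^2(\Gamma)\oplus{\rm Ran}\,\Pi$. It is self-adjoint, bounded above and analytic in $\lambda$.

A pair $U=K_0f+W$ with $W\in D(G)$ lies in $\ker(P-\lambda)$ if and only if
$$(G-\lambda)W=\lambda K_0f,\qquad T(0)f=\lambda K_0^*JU.$$
Therefore
$$(f,g)\mapsto U=K_0f+g+\lambda R(\lambda)(1-\Pi)K_0f$$
is an isomorphism of $\ker M(\lambda)$ onto $\ker(P-\lambda)$. Differentiating the matrix gives $\langle M'(\lambda)(f,g),(f,g)\rangle=-[U,U]$.

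Fix $b_0>0$ below all positive eigenvalues of $P$ and $G$. By (3.1),
$$N^+(\tau)\ge i_+(M(b_0))-i_+(M(b)),\eqno{(3.6)}$$
with equality if all positive eigenvalues are of positive type. By (3.5), the Schur complement of the lower right entry of $M$ is $T$. So the right-hand side of (3.6) equals
$$\#({\rm spec}\,G_1\cap[0,b])-\#({\rm spec}\,G_2\cap[0,b])+i_+(T(b_0))-i_+(T(b)).$$
In view of Weyl's law for $G_1$ and $G_2$, it remains to show that $i_+(T(b))=o(b^{d/2})$.

Let $0<\varepsilon<1$. Suppose that $K_0f$ is orthogonal to the eigenfunctions of $G$ with eigenvalues in $[(1-\varepsilon)b,(1+\varepsilon)b]$. This imposes at most $(C\varepsilon+o(1))b^{d/2}$ linear conditions. Since $K_0:H^{-1/2}(\Gamma)\to{\cal H}$ is bounded, (3.5) and G{\aa}rding's inequality yield
$$\langle T(b)f,f\rangle\le-\delta\|f\|^2_{H^{1/2}}+C\varepsilon^{-1}b\,\|f\|^2_{H^{-1/2}}.$$
The right-hand side is non-positive on a subspace of codimension $O((b/\varepsilon)^{(d-1)/2})$. Hence $\limsup b^{-d/2}i_+(T(b))\le C\varepsilon$ for every $\varepsilon$.
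\eproof

For the homogeneous ball with $c=1$, the equality in (3.4) was found by Pham and Stefanov \cite{PS}. In our case it follows from Rellich's identity.

\begin{lemma} If $\Omega$ is a ball and $c<1<n$ are constants, then all positive eigenvalues are of positive type.
\end{lemma}

{\it Proof.} Let $\Omega=\{|x|<a\}$ and let $c\Delta u+\lambda nu=0$ with $\lambda>0$. The vector field
$$c\,\re\big((2x\cdot\nabla\overline u+(d-2)\overline u)\nabla u\big)-x\,(c|\nabla u|^2-\lambda n|u|^2)$$
has divergence $2\lambda n|u|^2$. Apply the divergence theorem to this field with $u=u_1$, and to the same field with $c=n=1$ and $u=u_2$. Put $f=u_2|_\Gamma$ and $g=\partial_\nu u_2$. Subtracting, we get
$$2\lambda[U,U]=a\int_\Gamma\left((c^{-1}-1)|g|^2+(1-c)|\nabla_\Gamma f|^2+\lambda(n-1)|f|^2\right).$$
This is positive unless $f=g=0$. In that case the two identities give $U=0$.
\eproof

\section{Trace asymptotics}

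From now on $\lambda\to\infty$ means along the ray $\arg\lambda=3\pi/4$. Powers are principal values.

We recall the first terms of the Dirichlet heat trace of $-\Delta_g+Q$ on a compact Riemannian manifold $X$ of dimension $d$ with boundary (see \cite{BG}). As $s\to0$ it equals
$$(4\pi s)^{-d/2}\left({\rm Vol}_g(X)-\frac{\sqrt{\pi s}}2\,{\rm Vol}_g(\partial X)+as+O(s^{3/2})\right),\eqno{(4.1)}$$
$$a=\int_X\left(\frac16{\rm Scal}_g-Q\right)dV_g+\frac13\int_{\partial X}H_g\,dS_g.\eqno{(4.2)}$$
Here $H_g$ is the sum of the principal curvatures, positive for a Euclidean ball. This applies to $G_2$. It also applies to $G_1$, with
$$g=m\,dx^2,\qquad Q=\frac{\Delta_g\omega}{\omega},\qquad\omega=(nm^{-d/2})^{1/2}.\eqno{(4.3)}$$
Indeed, $n\,dx=\omega^2dV_g$ and $c|\nabla u|^2dx=|du|_g^2\,\omega^2dV_g$, so multiplication by $\omega$ conjugates $G_1$ to $-\Delta_g+Q$. For $\re\lambda<0$ we pass to the resolvent by the formula
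$$\tr R(\lambda)^2=\int_0^\infty se^{s\lambda}\,\tr e^{-sG}\,ds.\eqno{(4.4)}$$

\begin{prop} If $d=3$, then as $\lambda\to\infty$,
$$Z(\lambda)=\frac{V_1+V_2}{8\pi}(-\lambda)^{-1/2}-\frac{(-\lambda)^{-1}}{16\pi}\int_\Gamma(q+4w)+O(|\lambda|^{-3/2}),$$
where
$$q=1+\frac nc+\frac{2(n+1)}{c+1}.\eqno{(4.5)}$$
If $d=2$, then
$$Z(\lambda)=\frac{V_1+V_2}{4\pi}(-\lambda)^{-1}-\frac{(-\lambda)^{-3/2}}{16}\int_\Gamma(q-4i\sqrt w)+O(|\lambda|^{-2}),$$
where
$$q=1+\sqrt m+\frac4\pi\int_0^{\pi/2}\sqrt{m_\theta}\,d\theta,\qquad m_\theta=\frac{c^2m\cos^2\theta+\sin^2\theta}{c^2\cos^2\theta+\sin^2\theta}.\eqno{(4.6)}$$
\end{prop}

{\it Proof.} We use (2.6). By (4.1) and (4.4), $\tr R^2$ gives the stated first terms. Its second term is $-(16\pi)^{-1}(-\lambda)^{-1}\int_\Gamma(1+m)$ if $d=3$, and $-\frac1{16}(-\lambda)^{-3/2}\int_\Gamma(1+\sqrt m)$ if $d=2$. To the operator $(T^{-1}T')'\in\Psi^{-4}$ we apply (2.3). Its principal symbol is $\partial_\lambda p$, where $p=\partial_\lambda t/t$.

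Let $d=3$. The function $p$ is homogeneous of degree $-1$ in $(r,\lambda)$, so $\lambda\partial_\lambda p=-\partial_r(rp)$. Moreover $rp\to(n-1)/(2(1-c))$ as $r\to\infty$. Hence
$$\frac1{(2\pi)^2}\int_{{\bf R}^2}\partial_\lambda p\,d\xi=\frac1{4\pi}\int_0^\infty\partial_\lambda p\,dr=\frac{(-\lambda)^{-1}}{16\pi}\cdot\frac{2(n-1)}{1-c}.$$
The first formula now follows from the identity
$$2w=\frac{n-1}{1-c}-\frac{n+1}{1+c}.\eqno{(4.7)}$$

Let $d=2$. For $A,B>0$ we have
$$\log\frac{A+B}2=\frac1\pi\int_0^{\pi/2}\log(A^2\cos^2\theta+B^2\sin^2\theta)\,d\theta.$$
Take $A=c\rho_1$ and $B=\rho_2$ with $\lambda<0$, and continue analytically in $\lambda$. By (2.4) we obtain
$$\partial_\lambda p=-\frac{w^2}{(\xi^2+w\lambda)^2}+\frac1\pi\int_0^{\pi/2}\frac{m_\theta^2\,d\theta}{(\xi^2-m_\theta\lambda)^2}.$$
It remains to use that $\int_{\bf R}(\xi^2+z)^{-2}d\xi=\frac\pi2z^{-3/2}$, and that $\lambda^{-3/2}=i(-\lambda)^{-3/2}$ for $\im\lambda>0$.
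\eproof

For isospectral media the functions $Z$ differ by $O(|\lambda|^{-2})$, since only the multiplicity of $0$ may differ. Propositions 3.1 and 4.1 therefore imply

\begin{corol} The numbers $V_1+V_2$, $\int_\Gamma w^{(d-1)/2}$ and $\int_\Gamma q$ are determined by the transmission eigenvalues.
\end{corol}

\begin{corol} Let $B$ be a ball. Suppose that $(\Omega,c,n)$ and $(B,c_0,n_0)$ are admissible and isospectral, with $c_0<1$ and $c<1$ on $\Gamma$. If $|\Gamma|\le|\partial B|$, then $\Omega$ is a translate of $B$.
\end{corol}

{\it Proof.} By (1.2), $n_0>1$. So Proposition 3.2 and Lemma 3.3 give $V_1-V_2\le V_1^0-V_2^0$. Since $V_1+V_2=V_1^0+V_2^0$, it follows that $|\Omega|\ge|B|$. Together with $|\Gamma|\le|\partial B|$ this forces $|\Omega|=|B|$ and equality in the isoperimetric inequality.
\eproof

\section{Uniqueness in dimension three}

We first pass from the boundary to the interior.

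\begin{prop} Let $d=3$ and let $(\Omega,c,n)$ and $(\Omega,c_0,n_0)$ be admissible and isospectral, with $c=c_0$ and $n=n_0$ on $\Gamma$. If one of the functions $c,n$ is constant in $\Omega$, then so is the other.
\end{prop}

{\it Proof.} Put $k=3$ if $n$ is the coefficient assumed constant, and $k=1$ if it is $c$. Set
$$\varphi=m^{1/4},\qquad j=\int_\Gamma\partial_\nu\log m.$$
Up to constant factors, $c=m^{(1-k)/2}$ and the function in (4.3) is $\omega=\varphi^{-k}$. For the metric $g=\varphi^4dx^2$ we have
$${\rm Scal}_g\,dV_g=-8\varphi\Delta\varphi\,dx,\qquad H_g\,dS_g=(\varphi^2H+4\varphi\partial_\nu\varphi)\,dS.$$
Since $Q=\Delta_g\log\omega+|d\log\omega|_g^2$, we also have
$$\int_\Omega Q\,dV_g=k^2\int_\Omega|\nabla\varphi|^2-k\int_\Gamma\varphi\partial_\nu\varphi.$$
So the coefficient (4.2) for $G_1$ is
$$a=\left(\frac43-k^2\right)\int_\Omega|\nabla\varphi|^2+k\int_\Gamma\varphi\partial_\nu\varphi+\frac13\int_\Gamma\varphi^2H.$$
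As $m=m_0$ on $\Gamma$, this gives
$$a-a^0=\left(\frac43-k^2\right)\int_\Omega|\nabla\varphi|^2+\frac k4\sqrt{m_0}\,j.\eqno{(5.1)}$$

By Lemma 2.1 the principal symbol of $T-T^0$ is $c_0\,b\,\partial_\nu\log m$, where
$$b(r,\lambda)=\frac{m_0\lambda}{4\rho_1^2}+\frac{k-1}4.$$
Hence $(T^{-1}T')'-((T^0)^{-1}(T^0)')'$ belongs to $\Psi^{-5}$ and has principal symbol $c_0\,\partial_\lambda^2(b/t)\,\partial_\nu\log m$. Note that $b/t$ does not depend on $x$. Consider
$$\Phi(\lambda)=\int_0^\infty\left(\frac bt(r,\lambda)-\frac bt(r,0)\right)dr,\qquad\im\lambda>0.$$
The integrand is $O(r^{-1/2})$ at $0$ and $O(r^{-3/2})$ at infinity. Thus $\Phi$ is holomorphic and homogeneous of degree $1/2$, that is, $\Phi=\beta(-\lambda)^{1/2}$ with a constant $\beta\in{\bf C}$.

By (2.4), $b/t=e(r,\lambda)/(r+w_0\lambda)$, where $e=b\,(c_0\rho_1+\rho_2)/(c_0^2-1)$ is smooth near $\lambda=-1$ and real at $\lambda=-1$. Letting $\lambda\to-1+i0$ we find $\im\beta=-\pi e(w_0,-1)$. This is not zero, because for $k=1$ and $k=3$
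$$4b(w_0,-1)=k-1-\frac{m_0}{m_0+w_0}\neq0.$$

Now $V_1=V_1^0$ by Corollary 4.2, and the boundary volumes in (4.1) agree as well. From (2.6), (2.3) and (4.4) we get
$$Z-Z^0=\frac{a-a^0}{16\pi}(-\lambda)^{-3/2}-\frac{c_0j}{4\pi}\Phi''(\lambda)+O(|\lambda|^{-2}).$$
The left-hand side is $O(|\lambda|^{-2})$, and $\Phi''=-\frac\beta4(-\lambda)^{-3/2}$. Therefore
$$a-a^0+c_0\beta j=0.$$
The imaginary part of this identity gives $j=0$, and then $a=a^0$. Since $k^2\ne4/3$, (5.1) shows that $\varphi$ is constant.
\eproof

We now fix a constant $n\neq1$. The condition (1.2) then says that $c|_\Gamma$ takes its values in the open interval $I_n$ with endpoints $1$ and $1/n$. We regard $w$ and the function $q$ of (4.5) as functions of $c\in I_n$.

\begin{lemma} For each $c_0\in I_n$ there is $\alpha\in{\bf R}$ such that $F=q+\alpha w$ has a strict global extremum on $I_n$ at $c_0$. If $n>1$, it is a minimum and $F(c_0)>0$.
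\end{lemma}

{\it Proof.} From (4.5) we see that $q>0$, $q'<0$ and $0<q''<2|q'|/c$. Put $A=(n-1)/(1-c)$ and $B=(n+1)/(1+c)$. Since $w>0$, (4.7) gives $A>B>0$. It also gives
$$2w'=\frac A{1-c}+\frac B{1+c},\qquad w''=\frac A{(1-c)^2}-\frac B{(1+c)^2}>0.$$
In particular $w'$ has the sign of $1-c$. Take $\alpha=-q'(c_0)/w'(c_0)$, so that $F'(c_0)=0$.

If $n>1$, then $c<1$ and $\alpha>0$. So $F$ is positive and strictly convex, as required.

If $n<1$, then $c>1$ and $w'<0$, and the formulas above give $w''>2|w'|/(c-1)$. Hence
$$\left(\log\frac{w'}{q'}\right)'<-\frac2{c-1}+\frac2c<0.$$
Thus $1+\alpha w'/q'$ is strictly monotone. Consequently $F'=q'(1+\alpha w'/q')$ vanishes only at $c_0$ and changes sign there.
\eproof

{\it Proof of Theorem 1.1.} By Corollary 4.2, $\int_\Gamma(F(c(x))-F(c_0))=0$. By Lemma 5.2 the integrand has a fixed sign and vanishes only where $c=c_0$. So $c=c_0$ on $\Gamma$, and Proposition 5.1 applies.
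\eproof

{\it Proof of Theorem 1.2.} By Corollary 4.2 and Lemma 5.2,
$$F(c_0)|\partial B|=\int_\Gamma F(c(x))\ge F(c_0)|\Gamma|,\qquad F(c_0)>0.$$
By Corollary 4.3, $\Omega$ is a translate of $B$. It remains to apply Theorem 1.1.
\eproof

{\it Proof of Theorem 1.3 (ii).} For fixed $c<1$, both $w$ and $q$ are affine functions of $n$ with positive slopes. Their constant terms have opposite signs, so they are linearly independent. Corollary 4.2 therefore gives $|\Gamma|=|\partial B|$ and $\int_\Gamma n=n_0|\Gamma|$. By Corollary 4.3, $\Omega$ is a translate of $B$. If $n-n_0$ does not change sign on $\Gamma$, it vanishes there, and Proposition 5.1 applies.
\eproof

\section{Uniqueness in dimension two}

In this section we assume the hypotheses of Theorem 1.3 (i). Put $y=\sqrt w$, so that $c^2m=1+(1-c^2)y^2$ on $\Gamma$. Then $\sqrt m$ and $\sqrt{m_\theta}$ have the form $\sqrt{C_1+C_2y^2}$ with $C_1>0$ and $C_2\ge0$, and $C_2>0$ for $\sqrt m$. Such a function is convex, and each of its tangent lines is positive at $y=0$. Hence the function $q(y)$ in (4.6) is strictly convex, and $F(y)=q(y)-q'(y_0)y$ has a strict positive minimum at $y_0=\sqrt{w_0}$. By Corollary 4.2,
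$$F(y_0)|\partial B|=\int_\Gamma F(y)\ge F(y_0)|\Gamma|.$$
By Corollary 4.3 we may therefore suppose that $\Omega=B$. Then equality holds, so $m=m_0$ on $\Gamma$. Moreover $V_1=V_1^0$, that is,
$$\int_\Omega(n-1)=(n_0-1)|\Omega|>0.\eqno{(6.1)}$$
We write
$$m=m_0e^{2\phi},\qquad\phi|_\Gamma=0,\qquad j=\int_\Gamma\partial_\nu\phi,$$
and we have to show that $\phi\equiv0$.

Since $c$ is constant, $T(0)=T^0(0)$ is $c-1$ times the Dirichlet-to-Neumann map of the Laplacian. It is non-positive and its kernel consists of the constants. By (3.2) and (6.1),
$$\langle T'(0)1,1\rangle=\langle(T^0)'(0)1,1\rangle<0.\eqno{(6.2)}$$
So $0$ is an algebraically simple eigenvalue of both $P$ and $P^0$, and $Z\equiv Z^0$.

The third heat coefficient is now topological. In its place we use the determinant of the Laplacian, as Osgood, Phillips and Sarnak did in \cite{OPS}. The comparison of determinants at $\lambda=0$ and at infinity follows the method of Burghelea, Friedlander and Kappeler \cite{BFK}. Set
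$$I=-\int_{\bf R}\frac{c\,m_0\lambda}{\rho_1^2\,t}\,d\xi,\qquad\im\lambda>0.$$
This is holomorphic and homogeneous of degree zero in $\lambda$, hence constant.

\begin{prop} We have
$$\int_\Omega|\nabla\phi|^2=3(\re I-1)\,j.\eqno{(6.3)}$$
\end{prop}

{\it Proof.} The operators $G_1$ and $G_1^0$ are the Dirichlet Laplacians of the metrics $m\,dx^2$ and $m_0\,dx^2$. These have the same area and the same boundary length. By the Gauss--Bonnet theorem they also have the same coefficient (4.2). So $\vartheta(s)=\tr e^{-sG_1}-\tr e^{-sG_1^0}$ is $O(s^{1/2})$ as $s\to0$, and we can put
$$D(\lambda)=-\int_0^\infty e^{s\lambda}\vartheta(s)\frac{ds}s,\qquad\re\lambda\le0.$$
Then $D(\lambda)\to0$ as $\lambda\to\infty$, and $D''=\tr(R^0)^2-\tr R^2$ by (4.4). The number $D(0)$ is the logarithm of the ratio of the zeta-regularized determinants of $G_1$ and $G_1^0$. By the Polyakov--Alvarez formula (\cite{Al}, \cite{OPS}), for a conformal factor $e^{2\phi}$ over a flat metric it equals
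$$D(0)=-\frac1{12\pi}\int_\Omega|\nabla\phi|^2-\frac1{6\pi}\int_\Gamma H\phi-\frac1{4\pi}\int_\Gamma\partial_\nu\phi.\eqno{(6.4)}$$
In our case the middle term vanishes.

Let $X=(T-T^0)(T^0)^{-1}$. For fixed $\lambda$ it has order at most $-2$, by (3.5), so it is of trace class. The function $E=\det(1+X)$ is holomorphic in $\re\lambda<0$ outside a discrete set, and
$$E'/E=\tr T^{-1}T'-\tr(T^0)^{-1}(T^0)'.$$
By (2.6), $(D+\log E)''=Z^0-Z=0$ for large $\lambda$ near our ray. By analytic continuation,
$$e^{D(\lambda)}E(\lambda)=e^{C_1+C_2\lambda},\qquad\re\lambda<0,\eqno{(6.5)}$$
with constants $C_1,C_2$.

Let $\lambda\to\infty$. By Lemma 2.1, $\lambda^{-1}X\in\Psi^{-3}$ has principal symbol $c\,m_0\,\partial_\nu\phi/(2\rho_1^2t)$. By (2.3), $\tr X\to-jI/(4\pi)$. Since $X\in\Psi^{-1}$ and $\Gamma$ is a curve, the Hilbert--Schmidt norm of $X$ is $O(|\lambda|^{-1/4})$. Hence $E\to e^{-jI/(4\pi)}$. It follows that $C_2=0$ and that (6.5) equals this constant.

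Now let $\lambda\to0$. Let $e_0$ be the normalized constant function on $\Gamma$ and $\Pi_0$ the orthogonal projection onto it. By (6.2), $\lambda(T^0)^{-1}\to\Pi_0/\langle(T^0)'(0)e_0,e_0\rangle$ as operators $L^2\to H^1$. Also $\lambda^{-1}(T-T^0)\to T'(0)-(T^0)'(0)$ as operators $H^1\to H^2$. So $X$ converges in trace norm to an operator of rank at most one, whose trace is zero by (6.2). Therefore $E\to1$.

Taking moduli in (6.5) we get $D(0)=-j\,\re I/(4\pi)$. By (6.4) this is (6.3).
\eproof

It remains to determine the signs of the two factors in (6.3).

\begin{lemma} If $c\le\frac12$, then $\re I\le\frac23$.
\end{lemma}

{\it Proof.} We write $m,w$ for $m_0,w_0$ and let $\lambda\to-1+i0$. Then $\rho_1^2=\xi^2+m$ and $\rho_2^2=\xi^2+1$. By (2.4),
$$\re I=\frac{cm}{1-c^2}(cJ_1+J_2),$$
$$J_1={\rm p.v.}\int_{\bf R}\frac{d\xi}{\rho_1(w-\xi^2)},\qquad J_2={\rm p.v.}\int_{\bf R}\frac{\rho_2\,d\xi}{\rho_1^2(w-\xi^2)}.$$
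Define $\alpha,\beta,\gamma\in(0,1)$ by $\alpha^2=w/(w+m)$, $\beta^2=w/(w+1)$ and $\gamma^2=(m-1)/m$. The substitution $s=\xi/\rho_1$ gives
$$J_1={\rm p.v.}\int_{-1}^1\frac{ds}{w-(w+m)s^2}=\frac2{w+m}\cdot\frac{{\rm artanh}\,\alpha}\alpha\le\frac2{(w+m)(1-\alpha^2)}=\frac2m.$$
The substitution $s=\xi/\rho_2$ gives
$$J_2={\rm p.v.}\int_{-1}^1\frac{ds}{(m-(m-1)s^2)(w-(w+1)s^2)}=\frac2{w+m}\left(\frac{{\rm artanh}\,\beta}\beta-\gamma\,{\rm artanh}\,\gamma\right).$$
Comparing power series term by term, we have
$$\frac{{\rm artanh}\,\beta}\beta\le1+\frac12\log(w+1),\qquad\gamma\,{\rm artanh}\,\gamma\ge\frac{\gamma^2}2+\frac12\log m.$$
Furthermore $(w+1)/m=c^2\gamma^2/(1-c^2)\le\gamma^2/3$ and $\log\gamma^2\le\gamma^2-1$. So the bracket in $J_2$ is at most $\frac12(1-\log3)<0$. Hence $\re I\le2c^2/(1-c^2)\le2/3$.
\eproof

\begin{lemma} All negative eigenvalues of $(B,c,n_0)$ are of positive type.
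\end{lemma}

{\it Proof.} Fix an integer $\ell\ge0$ and let $g(z)=zI_\ell'(z)/I_\ell(z)>0$ for $z>0$, where $I_\ell$ is the modified Bessel function. Up to a constant factor, $g$ is an eigenvalue of the Dirichlet-to-Neumann map of the disc for $\Delta+\lambda$, with $z$ proportional to $\sqrt{-\lambda}$. The $\lambda$-derivative of that map is negative, so $g'>0$. Let a dot denote $z\,d/dz$, and put $p=\dot g/g>0$. Bessel's equation gives $\dot g=z^2+\ell^2-g^2$, whence
$$\dot p/g=2z^2g^{-2}-2p-p^2/g.\eqno{(6.6)}$$
In particular,
$$g\dot p=g-2\ell^2\quad\mbox{wherever}\quad p=1.\eqno{(6.7)}$$

We claim that $\dot p>0$ wherever $p\le1$. If $\ell=0$, then $p\to2$ as $z\to0$, and by (6.7) $p$ never comes down to $1$. Let $\ell\ge1$. Then $p\to0$ as $z\to0$, and $\dot p>0$ for small $z$. At a zero of $\dot p$, differentiation of (6.6) gives
$$\ddot p/g=4(1-p)z^2g^{-2}+p^3/g,$$
which is positive if $p\le1$. So the first zero of $\dot p$ cannot occur while $p\le1$. If $p$ reaches $1$, then $g>2\ell^2$ at the first such point, by (6.7). This inequality persists because $g$ increases, so by (6.7) $p$ never returns to $1$. The claim follows.

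Let $a$ be the radius of $B$. The operator $T^0(-\tau^2)$ is diagonal in the Fourier basis. Its eigenvalue on $e^{\pm i\ell\theta}$ is
$$\mu=a^{-1}(cg(z_1)-g(z_2)),\qquad z_2=a\tau,\quad z_1=\sqrt{m_0}\,z_2.$$
Suppose that $\mu=0$. Since $c^2m_0>1$, we have $g(z_1)/g(z_2)=1/c<z_1/z_2$. So $p(z_*)<1$ for some $z_*\in(z_2,z_1)$, and the claim gives $p(z_2)<p(z_*)<p(z_1)$. Thus
$$\tau\partial_\tau\mu=a^{-1}g(z_2)(p(z_1)-p(z_2))>0.$$
The lemma now follows from (3.2).
\eproof

\begin{lemma} We have $j\ge0$.
\end{lemma}

{\it Proof.} By (6.2), $i_+(T(\lambda))=i_+(T^0(\lambda))=1$ for small $\lambda<0$. Let $\lambda$ decrease through a transmission eigenvalue. By Lemma 6.3, $i_+(T^0)$ increases by exactly its multiplicity, while by (3.1) $i_+(T)$ increases by at most this number. Therefore
$$i_+(T(\lambda))\le i_+(T^0(\lambda)),\qquad\lambda<0.\eqno{(6.8)}$$
This holds at the eigenvalues too, since $i_+(T)$ is lower semicontinuous and $i_+(T^0)$ is continuous from the right.

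Let $\lambda=-h^{-2}$ and $T_s=T^0+s(T-T^0)$ for $0\le s\le1$. Use the arc length $x$ as a coordinate on $\Gamma$. The principal symbol $t(\xi)$ of $hT_s$ is even and independent of $x$ and $s$. It is elliptic at infinity, and its only zeros $\xi=\pm\sqrt{w_0}$ are simple.

Let $T_sf=0$ and $\|f\|=1$. By ellipticity, all semi-classical Sobolev norms of $f$ are bounded uniformly in $h$ and $s$. A symbol $a(x,\xi)$ vanishing for $\xi^2=w_0$ is divisible by $t$, and then
$${\rm Op}_h(a)f=O(h)\quad\mbox{in}\quad L^2(\Gamma).\eqno{(6.9)}$$
Choose $\psi\in C^\infty(\Gamma)$ with $\psi'=\partial_\nu\phi-j/|\Gamma|$. Since $T_s$ is self-adjoint,
$$0=\frac ih\left\langle\left[hT_s,{\rm Op}_h(\psi\xi)\right]f,f\right\rangle=\langle{\rm Op}_h(\psi'\xi\,\partial_\xi t)f,f\rangle+O(h).$$
The function $\xi\,\partial_\xi t$ takes the same non-zero value at both zeros of $t$. So (6.9) gives $\langle\psi'f,f\rangle=O(h)$. By (2.5) and (6.9) we conclude that
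$$\langle(\partial_sT_s)f,f\rangle=-\frac{c\,m_0}{2(w_0+m_0)}\cdot\frac j{|\Gamma|}+O(h),\eqno{(6.10)}$$
uniformly in $s$ and $f$.

Suppose that $j<0$. Then for small $h$ the operator $\partial_sT_s$ is positive definite on $\ker T_s$ for every $s$. Hence
$$i_+(T(\lambda))\ge i_+(T^0(\lambda))+\dim\ker T^0(\lambda).$$
By Proposition 3.1 there are arbitrarily large negative $\lambda$ with $\ker T^0(\lambda)\ne0$. This contradicts (6.8).
\eproof

{\it Proof of Theorem 1.3 (i).} We have already shown that $\Omega$ is a translate of $B$. By Lemmas 6.2 and 6.4, the right-hand side of (6.3) is non-positive. So $\phi$ is constant, and it vanishes on $\Gamma$. Hence $n\equiv n_0$.
\eproof

\end{document}
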